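# EXACTLY WHEN IS AN I.I.D. DEGREE SEQUENCE LIKELY TO BE GRAPHICAL?

Claude

*Autonomous unpublished manuscript*

Arratia and Liggett gave sufficient conditions for the probability that $n$ i.i.d. positive integers are the degrees of a simple graph to tend to $0$, to tend to $\frac12$, or to stay away from both values. We give necessary and sufficient conditions for all three alternatives, with no assumption on the tail of the distribution. When $nP(D\ge n)$ has a positive finite limit, we find the probability up to an error $o(1)$. When $nP(D\ge n)\to0$, we show that $\frac12$ is always a limit point, but that $0$ can be one as well.

## 1. Introduction and statement of results

One way to model a large network is to draw the degrees independently from a prescribed law, often a heavy-tailed one, and then pick a simple graph with those degrees. This works only if such a graph has a reasonable chance of existing. We determine the laws for which it does.

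A sequence of positive integers is *graphical* if it is the degree sequence of a simple graph. By the theorem of Erdős and Gallai (1960), $m_1\ge\dots\ge m_n$ is graphical exactly when its sum is even and

$$\sum_{i=1}^j m_i\le j(j-1)+\sum_{i=j+1}^n\min(j,m_i),\qquad 1\le j\le n.\tag{1.1}$$

Let $D,D_1,D_2,\dots$ be i.i.d. positive integer valued random variables. We assume throughout that $0<P(D\text{ is even})<1$. Put $p(y)=P(D\ge y)$ for real $y>0$, and let $\Lambda$ be the set of limit points of $P((D_1,\dots,D_n)\text{ is graphical})$. Parity forces $\Lambda\subset[0,\frac12]$. Arratia and Liggett (2005) proved the following.

- $\Lambda=\{0\}$ if $np(n)\to\infty$, or if $np(n)\to c\in(0,\infty)$ and $\sum_n[c/n-p(n)]=\infty$.
- $\Lambda\subset(0,\frac12)$ if $np(n)\to c\in(0,\infty)$, $\sum_n|c/n-p(n)|<\infty$ and $P(D=n)\asymp n^{-2}$.
- $\Lambda=\{\frac12\}$ if $ED<\infty$ or $p(n)=O(1/(n\log n))$.

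Our criteria use the truncated mean and the quantile function,

$$\mu(x)=E\min(D,x)=\int_0^xp(y)\,dy,\qquad Q(u)=\#\{k\ge1:p(k)>u\}.$$

Note that $Q(u)\ge y$ if and only if $p(y)>u$. Set

$$q(x)=q_n(x)=Q(x/n),\qquad I_n=\{x\ge1:q_n(x)\ge x\}.$$

Thus $q(i)$ is a typical value of the $i$th largest degree. An integral $\int_a^b$ will mean $0$ when $b\le a$. For real $K\ge1$ and $n>2K$, define

$$\Delta^-_{n,K}(x)=n\mu(x)-\int_K^xq,\qquad \Delta^+_{n,K}(x)=n\mu(x)-Kq(1/K)-\int_1^xq,$$

$$\sigma_{n,K}(x)=\Big(\int_{2K}^xq^2\Big)^{1/2},\qquad z_n^\pm(K)=\frac{\inf_{x\in I_n}\Delta^\pm_{n,K}(x)}{\sigma_{n,K}(n)}.$$

Roughly, $\Delta^-$ is the slack in (1.1) for the sequence of quantiles after its $K$ largest terms are removed, and $\Delta^+$ is the slack after $K$ unusually large terms are added. With $B$ a standard Brownian motion, let

$$\beta_n^\pm(K)=P\big(B(\sigma_{n,K}(x)^2)\le\Delta^\pm_{n,K}(x)\text{ for all }x\in I_n\big).$$

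Finally, let $S_1<S_2<\cdots$ be the points of a rate one Poisson process on $(0,\infty)$.

**THEOREM.**

(a) *$\Lambda=\{0\}$ if and only if $\lim_{K\to\infty}\limsup_n\beta_n^-(K)=0$. When $\sup_nnp(n)<\infty$, an equivalent condition is $\lim_{K\to\infty}\limsup_nz_n^-(K)=-\infty$.*

(b) *$\Lambda\subset(0,\frac12)$ if and only if*

$$\sup_nnp(n)<\infty,\qquad\liminf_{K\to\infty}\liminf_{n\to\infty}z_n^-(K)>-\infty,\qquad\liminf_{K\to\infty}\limsup_{n\to\infty}z_n^+(K)<\infty.$$

(c) *If $np(n)\to c\in(0,\infty)$, then the probability that $(D_1,\dots,D_n)$ is graphical is*

$$\tfrac12P\Big(\sum_{i=1}^j\frac c{S_i}-c\log j\le\mu(j)+\mu(n/j)-\mu(n)\text{ for all }1\le j\le\sqrt n\Big)+o(1).$$

(d) *$\Lambda=\{\frac12\}$ if and only if, for every $K\ge1$ and all sufficiently large $n$,*

$$Kq_n(1/K)+\int_1^xq_n\le n\mu(x)\qquad\text{for all }x\in I_n.\tag{1.2}$$

When $np(n)$ has a finite limit, the relevant quantity is

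$$\delta(n)=\max_{1\le j\le\sqrt n}\,[\mu(n)-\mu(j)-\mu(n/j)],$$

which measures the failure of the inequality $\mu(ab)\le\mu(a)+\mu(b)$. Taking $j=1$ shows that $\delta(n)\ge-1$.

**COROLLARY 1.** *Suppose that $np(n)\to c\in(0,\infty)$. Then $\Lambda=\{0\}$ if and only if $\delta(n)\to\infty$, and $\Lambda\subset(0,\frac12)$ if and only if $\delta(n)$ is bounded. If $\sum_n[c/n-p(n)]$ converges, not necessarily absolutely, then*

$$\lim_{n\to\infty}P((D_1,\dots,D_n)\text{ is graphical})=\tfrac12P\Big(\sum_{i=1}^j\frac c{S_i}\le\sum_{i=1}^jp(i)\text{ for all }j\ge1\Big)\in(0,\tfrac12).\tag{1.3}$$

**COROLLARY 2.** *Suppose that $np(n)\to0$.*

(i) *We always have $\frac12\in\Lambda$.*

(ii) *If $\limsup\delta(n)>0$, then $0\in\Lambda$. If $\limsup\delta(n)<0$, then $\Lambda=\{\frac12\}$. The latter holds whenever $np(n)$ is eventually nonincreasing.*

(iii) *For every sequence $\omega(n)\to\infty$, there is such a law with $p(n)\le\omega(n)/(n\log n)$ for large $n$ and $0\in\Lambda$.*

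So $np(n)\to0$ does not imply $\Lambda=\{\frac12\}$. In fact, the bound $O(1/(n\log n))$ of Arratia and Liggett is the best possible condition of its form, although a monotone $np(n)$ may tend to zero as slowly as one likes. The probability on the right of (1.3) appears in their paper as an upper bound. We have not reduced the Brownian criterion in (a) to a closed form when $np(n)$ is unbounded. In that case $0\in\Lambda$ always, since the largest degree must be less than $n$.

We know of no earlier improvement of their theorem. Del Genio, Gross and Bassler (2011), Baek, Kim, Ha and Jeong (2012) and Valigi, Serrano, Castellano and Cirigliano (2026) studied power laws with a cutoff depending on $n$, largely by scaling arguments and simulation. For uniformly random partitions, Pittel (1999) proved that the probability of being graphical tends to zero, and Melczer, Michelen and Mukherjee (2020) obtained a polynomial rate. Balister, Donderwinkel, Groenland, Johnston and Scott (2023) counted graphical sequences by turning (1.1) into a barrier problem for an integrated random walk.

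## 2. Proof of the Theorem

After removing the parity condition, we compare the sample with a Poisson process, as Arratia and Liggett did, and then with Brownian motion. The main device is to make the second comparison at a different sample size. Changing $n$ by a constant factor creates enough slack in (1.1) to absorb the errors, however irregular the tail is. Part (c) needs only the Proposition and Lemma 4.

Let $M_1\ge\dots\ge M_n$ be the ordered sample, let $Z_j=\sum_{i=1}^n\min(j,D_i)$, and let $A_n$ be the event that (1.1) holds. Then

$$A_n=\Big\{\sum_{i=1}^jM_i+j\le Z_j\text{ for every $j$ with }M_j\ge j\Big\}.\tag{2.1}$$

This reduction is well known. If $M_j\ge j$, the inequality in (2.1) is a rearrangement of that in (1.1). If $M_j<j$, the slack in (1.1) at $j$ exceeds the slack at $j-1$ by $2(j-1-M_j)\ge0$.

**PROPOSITION.** $P((D_1,\dots,D_n)\text{ is graphical})=\frac12P(A_n)+o(1)$.

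PROOF. Choose possible values $a<b$ of $D$ with opposite parities. Condition on the set of indices with $D_i\in\{a,b\}$ and on all the other $D_i$. The number $X$ of $b$'s is then binomial, with a number of trials tending to infinity in probability. The parity of $X$ determines that of the degree sum.

If $D$ is bounded, $A_n$ is certain for large $n$, because $Z_j\ge n$. Otherwise $M_{b+1}>b$ with probability tending to one. On that event, the indices $j$ and the left sides in (2.1) do not depend on $X$, while $Z_j$ is nondecreasing in $X$.

In either case $A_n$ has the form $\{X\ge x_0\}$, given the conditioning. By unimodality,

$$|E[(-1)^X;X\ge x_0]|\le2\max_xP(X=x),$$

and the right side tends to zero in probability. □

If $D$ is bounded, then $\Delta^\pm_{n,K}\ge n-O(1)$ on $I_n$, $\sigma_{n,K}(n)=O(\sqrt n)$, and $\delta(n)=-1$ for large $n$. All our assertions are then immediate, so we assume from now on that $D$ is unbounded.

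Write

$$U(x)=n\mu(x),\qquad e_j=\tfrac1{100}\big(j^2+j^{-2/3}U(j)\big).$$

Let $\Pi$ be the counting function of the points $S_i$. Put $T_j=\sum_{i\le j}q(S_i)$, and call $j$ *active* if $q(S_j)\ge j$. For another configuration $\Pi'$, define $S_j'$, $T_j'$ and the active indices in the same way. Consider the sets of configurations

$$A_n^{\rm in}=\{T_j+j\le\max(n,U(j)-e_j)\text{ for all active }j\},$$

$$A_n^{\rm out}=\{T_j\le U(j)+e_j\text{ for all active }j\}.$$

**LEMMA 1.** $P(\Pi\in A_n^{\rm in})-o(1)\le P(A_n)\le P(\Pi\in A_n^{\rm out})+o(1)$.

PROOF. We may take $D_i=q(\xi_i)$, with the $\xi_i$ independent and uniform on $(0,n)$. Choose $a_n\to\infty$ with $a_n=o(n)$ and $q(a_n)\le a_n/2$. The total variation distance between Binomial$(n,\pi)$ and Poisson$(n\pi)$ is at most $\pi$ [Barbour and Hall (1984)]. So we can make the $\xi_i$ and the $S_i$ that lie in $(0,a_n]$ coincide with probability $1-o(1)$.

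Also $\Pi(a_n)\ge a_n/2$ with probability $1-o(1)$. When both events occur, the active indices are exactly the $j$ with $M_j\ge j$, and $M_j=q(S_j)$ for these $j$.

Next, $Z_j\ge n$, and $Z_j$ is a sum of independent terms in $[0,j]$, with mean $U=U(j)\ge n$ and variance at most $jU$. We have

$$\frac{e_j^2}{jU}\ge10^{-4}\max(j^3/U,\,Uj^{-7/3})\ge10^{-4}U^{1/8},\qquad\frac{e_j}j\ge10^{-2}\max(j,\,Uj^{-5/3})\ge10^{-2}U^{3/8}.$$

Bernstein's inequality and a union bound give $|Z_j-U(j)|\le e_j$ for all $j\le n$, with probability $1-o(1)$. Now use (2.1). □

**LEMMA 2.** *There are constants $c_K>0$ and $\eta_K$, with $\eta_K\to0$ as $K\to\infty$, such that the following hold for each large fixed $K$, along any sequences of integers $n,m\to\infty$.*

*If $\frac32\le m/n\le2$, then:*

(i) $\beta_m^-(K)\ge P(A_n)^2-\eta_K-o(1)$;

(ii) *if $P(A_n)\to1$, then $\beta^+_m(K)\ge1-\eta_K-o(1)$, and $q_m(u)=o(m)$ for every $u>0$.*

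*If $\frac12\le m/n\le\frac23$, then:*

(iii) $P(A_n)\ge c_K(\beta_m^-(K)^2-\eta_K)-o(1)$;

(iv) $P(A_n)\ge\beta_m^+(K)^2-\eta_K-o(1)$.

PROOF. *Rescaling.* Put $\lambda=m/n$, $\kappa=K/\lambda\in[K/2,2K]$ and $y_k=np(k)$, so that $q(x)=\#\{k:y_k>x\}$. For a function $R$ that vanishes near $0$, let

$$\langle R\rangle(x)=\sum_kR(y_k\wedge x).$$

Let $W$ be a Brownian motion. For $a>0$, the functions $(y-a)_+$, $1_{\{y>a\}}$ and $W(y\vee a)-W(a)$ are sent by $\langle\cdot\rangle$ to $\int_a^xq$, $q(a)1_{\{x>a\}}$ and $\int_a^xq\,dW$, respectively. Similarly,

$$T_j=\sum_k\min(\Pi(y_k),j)\quad\text{a.s.}\tag{2.2}$$

Define

$$\rho^-(y)=(y-\kappa)_+,\qquad\rho^+(y)=\kappa1_{\{y>1/(\lambda K)\}}+(y-1/\lambda)_+,$$

and $J=\{x\ge1/\lambda:q(x)\ge\lambda x\}$. Let $G^\pm$ be the set of continuous paths $w$ such that $R(y)=\rho^\pm(y)+w(y\vee2\kappa)-w(2\kappa)$ satisfies

$$\langle R\rangle(x)\le U(\lambda x)\qquad\text{for all }x\in J.\tag{2.3}$$

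Since $q_m(\lambda x)=q_n(x)$, a change of variables gives $\beta^\pm_m(K)=P(\lambda^{-1/2}W\in G^\pm)$. Put $\gamma^\pm=P(W\in G^\pm)$.

The sets $G^\pm$ are convex. If $w,w'$ are independent copies of a centered Gaussian process and $\frac12\le\tau\le1$, then some convex combination of $w$ and $w'$ has the law of $\sqrt\tau\,w$. Therefore

$$\beta_m^\pm(K)\ge(\gamma^\pm)^2\ \text{ if }\lambda\ge\tfrac32,\qquad\gamma^\pm\ge\beta_m^\pm(K)^2\ \text{ if }\lambda\le\tfrac23.\tag{2.4}$$

*Coupling.* By the strong approximation theorem of Komlós, Major and Tusnády (1976), we may assume that $\Pi(y)-y-W(y)=O(\log y)$ a.s. as $y\to\infty$. Let $\mathcal E$ be the event that, for all $y\ge K/20$,

$$|\Pi(y)-y-W(y)|\le y^{1/3}\le y/100\quad\text{and}\quad|W(y)|\le y/100.$$

Then $P(\mathcal E)\to1$ as $K\to\infty$.

From now on, $R$ is built from the path $w(y)=W(y)+\theta y^{1/3}$, where $\theta=-3$ in (i) and (ii), and $\theta=3$ in (iii) and (iv). The drift has energy $\int_{2\kappa}^\infty y^{-4/3}dy=O(K^{-1/3})$ on $[2\kappa,\infty)$. By the Cameron–Martin formula, the probability of (2.3) is therefore $\gamma^\pm+O(K^{-1/6})$, uniformly in $n$ and $m$.

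We have $R=\rho^\pm$ on $(0,2\kappa]$. On $\mathcal E$, for $y\ge K/20$, we have $0.98y\le\Pi(y)\le1.02y$ and

$$\begin{aligned}R(y)&\le\rho^\pm(y)-y+\Pi(y)-2y^{1/3}+\kappa/10&&\text{if }\theta=-3,\\R(y)&\ge\rho^\pm(y)-y+\Pi(y)+2y^{1/3}-\kappa/10&&\text{if }\theta=3.\end{aligned}\tag{2.5}$$

To check (2.5), use $|w(2\kappa)|\le0.08\kappa$ when $y\ge2\kappa$, and $|\Pi(y)-y|+2y^{1/3}\le0.08\kappa$ when $y\le2\kappa$. We work on $\mathcal E$ for the rest of the proof.

*Parts* (i) *and* (ii). Here $\lambda\ge\frac32$. Suppose that $\Pi'\in A_n^{\rm out}$, and that $x\in J$ satisfies $x\ge K/20$,

$$j:=\Pi'(x)\in[0.98x,1.03x],\qquad R(y)\le(1-x^{-2/3})\Pi'(y)\ \text{ for }y\le x.\tag{2.6}$$

We claim that the inequality in (2.3) holds at $x$. The index $j$ is active, since $q(S_j')\ge q(x)\ge\lambda x\ge j$. Since $q(x)\ge\lambda x$ means that $np(\lambda x)>x$,

$$U(\lambda x)-U(j)\ge(\lambda x-j)x\ge j^2/100.$$

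Hence $T_j'\le U(j)+e_j\le(1+x^{-2/3})U(\lambda x)$. By (2.2) and (2.6), $\langle R\rangle(x)\le(1-x^{-2/3})T_j'\le U(\lambda x)$, as claimed.

For (i), take $\Pi'=\Pi$. The function $R$ vanishes on $(0,\kappa]$, so only $x>\kappa$ matters. For $y>\kappa$, (2.5) gives

$$R(y)\le\Pi(y)-2y^{1/3}\le(1-y^{-2/3})\Pi(y).$$

Thus (2.6) holds, and (2.3) holds on $\mathcal E\cap\{\Pi\in A_n^{\rm out}\}$. Lemma 1 and (2.4) give (i).

For (ii), note that $P(\Pi\in A_n^{\rm out})\to1$. Fix $u>0$ and an integer $\ell\ge1$. The event $\{S_\ell\le u\}$ has positive probability, so it meets $\{\Pi\in A_n^{\rm out}\}$ for large $n$. It follows that either $q(u)<\ell$ or

$$\ell q(u)\le U(\ell)+e_\ell\le2n\mu(\ell).$$

As $\mu(\ell)/\ell\to0$, we get $q(u)=o(n)$ for every $u$. Hence also $q_m(u)\le q(u/2)=o(m)$.

Now obtain $\Pi'$ from $\Pi$ by adding $b=\lceil4K\rceil$ independent uniform points in $(0,1/(2K))$. The law of $\Pi'$ does not depend on $n$ and is absolutely continuous with respect to that of $\Pi$. So $P(\Pi'\in A_n^{\rm out})\to1$.

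The function $R$ vanishes on $(0,1/(2K)]$. For $x\in J$ with $x\le500K$, we therefore have, for large $n$,

$$\langle R\rangle(x)\le O(K)\,q(1/(2K))\le n\le U(\lambda x).$$

For $x>500K$ we verify (2.6). Its first condition holds because $b\le x/100$. On $(1/(2K),2\kappa]$ we have $R\le3\kappa\le2K\le(1-x^{-2/3})b$. For $2\kappa<y\le x$, (2.5) gives

$$R(y)\le\Pi(y)-2y^{1/3}+1.1\kappa\le(1-x^{-2/3})(\Pi(y)+b).$$

So (2.3) holds on $\mathcal E\cap\{\Pi'\in A_n^{\rm out}\}$, and (2.4) gives (ii).

*Parts* (iii) *and* (iv). Here $\lambda\le\frac23$, and we assume that (2.3) holds. Suppose that $\Pi'$ is obtained from $\Pi$ by deleting points, that $j\ge\kappa/2$ is active for $\Pi'$, and that

$$R(y)\ge\Pi'(y)+\Pi'(y)^{1/3}\ \text{ for all }y,\qquad R(1.1j)\ge j+j^{1/3}.\tag{2.7}$$

We claim that

$$T_j'+j\le U(j)-e_j.\tag{2.8}$$

Put $x=\min(S_j',1.1j)$. We have $S_j'\ge S_j\ge j/2$ and $q(x)\ge j\ge\lambda x$, so $x\in J$. By (2.7),

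$$R(y\wedge x)\ge(1+j^{-2/3})\min(\Pi'(y),j)\qquad\text{for all }y.$$

Also $np(j)>S_j'\ge j/2$, since $j$ is active. Summing over $y=y_k$ and using (2.3), we get

$$(1+j^{-2/3})T_j'\le U(3j/4)\le U(j)-j^2/8.$$

Therefore $T'_j\le U(j)-\frac12j^{-2/3}U(j)-j^2/16$. This gives (2.8), because $j$ is large.

For (iii), choose $K'\ge4K$ with $\mu(K')/K'\le1/(1600K)$, and obtain $\Pi'$ by deleting the points in $(0,K']$. For $y\ge2\kappa$, (2.5) gives

$$R(y)\ge\Pi(y)+2y^{1/3}-1.1\kappa\ge0.4y,$$

so $R\ge0$ everywhere. Since $\Pi(K')\ge1.1\kappa$, the same bound gives (2.7) for $j\ge200K$. Thus (2.8) holds for all active $j\ge200K$.

For the smaller indices we show that $q(K')\le n/(400K)$ for large $n$. If $K'\notin J$, this holds because $q(K')<K'$. If $K'\in J$, it follows from

$$0.4K'q(K')\le\langle R\rangle(K')\le n\mu(K').$$

So for $j<200K$ we have $T_j'+j\le n/2+200K\le n$, and hence $\Pi'\in A_n^{\rm in}$. The law of $\Pi'$ is that of $\Pi$ conditioned on $\Pi(K')=0$. Lemma 1 and (2.4) now give (iii), with $c_K=e^{-K'}$.

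For (iv), take $\Pi'=\Pi$ and restrict to the event $\{S_1>2/K\}$, which has probability $e^{-2/K}$. On $(0,2/K]$ we have $R\ge0=\Pi$. On $(2/K,K/20]$ we have $R\ge\kappa\ge2\Pi$. For $y\ge K/20$, (2.5) gives $R(y)\ge\Pi(y)+2y^{1/3}$. So (2.7), and therefore (2.8), holds for all active $j\ge\kappa/2$.

The point $x=1/\lambda$ lies in $J$, and (2.3) at this point says that $\kappa q(1/(\lambda K))\le n$. For $j<\kappa/2$ it follows that

$$T_j+j\le jq(2/K)+j\le n/2+\kappa\le n.$$

Thus $\Pi\in A_n^{\rm in}$, and Lemma 1 and (2.4) give (iv). □

The next lemma passes from $\beta^\pm$ to $z^\pm$. Let $\Phi$ be the standard normal distribution function, and put $C=\sup_{y>0}yp(y)$. This is finite exactly when $\sup_nnp(n)$ is.

**LEMMA 3.** (i) *If $z_n^-(K)<0$, then $\beta_n^-(K)\le\Phi(z_n^-(K))$. If $z_n^+(K)>0$, then $\beta_n^+(K)\ge2\Phi(z_n^+(K))-1$.*

(ii) *Suppose that $C<\infty$. For each $L>0$ there is a $\psi>0$ such that, for all large $K$ and all $n>4K$, $z_n^-(K)\ge-L$ implies $\beta_n^-(2K)\ge\psi$.*

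(iii) *Suppose that $C<\infty$. There is a $c_0>0$, depending only on $C$, with the following property. If $L>0$, $Kq(1/K)+\int_1^{2K}q\le n/4$, and $\Delta^+_{n,K}\ge L\sigma_{n,K}$ on $I_n$, then $z_n^+(K)\ge c_0\min(L,\sqrt K)$.*

PROOF. We drop the subscript $n$ and put $s_K=\sigma_K(n)$. Since $\sigma_K\le s_K$ on $I_n$, the first part of (i) follows by considering one $x$ at a time. The second part follows from the reflection principle.

If $C<\infty$, then $q(y)\le Cn/y$. Consequently

$$s_K\le\frac{Cn}{\sqrt{2K}},\qquad\text{and}\qquad\sigma_K(x)^2\ge\frac{s_K^2}{1+16C^2}\ \text{ whenever }\int_{2K}^xq\ge\frac n4.\tag{2.9}$$

For the second statement, note that $s_K^2-\sigma_K(x)^2\le C^2n^2/x$, while $n^2/16\le x\sigma_K(x)^2$ by the Cauchy–Schwarz inequality.

In (iii), either $\int_{2K}^xq<n/4$, in which case $\Delta^+_K(x)\ge n/2$, or the second statement in (2.9) applies. Both cases give the required lower bound for $\Delta_K^+(x)/s_K$.

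For (ii), put $a=\int_K^{2K}q\ge Kq(2K)$. Then $s_K\le s_{2K}+a\sqrt{2/K}$ and $\int_{2K}^{4K}q\le2a$. For $x\in I_n$ with $x<2K$, we have $\Delta^-_{2K}(x)\ge n$. For the other $x\in I_n$, provided that $K\ge8L^2$,

$$\Delta^-_{2K}(x)=\Delta_K^-(x)+a\ge a/2-Ls_{2K}.$$

If $a\ge n/8$ and $K$ is large, (2.9) now gives $\Delta^-_{2K}\ge s_{2K}$ on $I_n$. If $a<n/8$, then each $x\in I_n$ satisfies either $\Delta^-_{2K}(x)\ge n/2\ge s_{2K}$ or $\int_{4K}^xq\ge n/4$. In the latter case, (2.9) applies with $2K$ in place of $K$. By Brownian scaling, we may take

$$\psi=P\big(B\le1\text{ on }[0,1],\ B\le-L\text{ on }[(1+16C^2)^{-1},1]\big)>0.\qquad\square$$

In applying Lemma 2 to a statement about a subsequence, we take the larger of $m,n$ to be twice the smaller. For a statement about all large integers, we take the smaller to be half the larger, rounded up.

PROOF OF PART (a). By the Proposition, $\Lambda\ne\{0\}$ means that $\limsup P(A_n)>0$. If this holds, Lemma 2(i) shows that $\limsup_n\beta_n^-(K)$ is bounded away from zero for large $K$. Conversely, suppose that $\limsup_n\beta_n^-(K)\ge\varepsilon>0$ for arbitrarily large $K$. Choose such a $K$ with $\eta_K<\varepsilon^2$, and apply Lemma 2(iii). This proves the first assertion. The second then follows from Lemma 3(i) and (ii). □

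PROOF OF PART (b). We have $\Lambda\subset(0,\frac12)$ exactly when $\liminf P(A_n)>0$ and $\limsup P(A_n)<1$. The first condition forces $C<\infty$, because $P(A_n)\le(1-p(n))^n$. So assume that $C<\infty$. The proof of (a), with $\liminf_n$ in place of $\limsup_n$, shows that

$$\liminf_nP(A_n)>0\iff\liminf_{K\to\infty}\liminf_nz_n^-(K)>-\infty.$$

It remains to prove that

$$\limsup_nP(A_n)=1\iff\lim_{K\to\infty}\limsup_nz_n^+(K)=\infty.$$

The implication from right to left follows from Lemmas 3(i) and 2(iv).

For the converse, let $P(A_n)\to1$ along a subsequence, put $m=2n$, and fix $L>0$. For each large $K$, Lemma 2(ii) gives $\beta^+_m(K)\ge\Phi(L)$ eventually. Considering one $x$ at a time, we obtain $\Delta^+_{m,K}\ge L\sigma_{m,K}$ on $I_m$. Since $q_m(u)=o(m)$ for every $u$, Lemma 3(iii) gives $z_m^+(K)\ge c_0\min(L,\sqrt K)$ eventually. As $L$ is arbitrary, we are done. □

Part (c) requires a sharper estimate. We include the case $c=0$ for use in Corollary 2. Put

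$$Y_j=\sum_{i=1}^j\frac1{S_i}-\log j,\qquad d_n(j)=\mu(n)-\mu(j)-\mu(n/j).$$

The sequence $Y_j$ converges a.s., since $S_i=i+O(i^{2/3})$ a.s.

**LEMMA 4.** *Suppose that $np(n)\to c\in[0,\infty)$, and let $V_n=\max_{j\le\sqrt n}[cY_j+d_n(j)]$. The ordered samples can be constructed so that*

$$\frac1n\max_{j:M_j\ge j}\Big[\sum_{i=1}^jM_i+j-Z_j\Big]-V_n\to0\quad\text{a.s.}$$

PROOF. The points $nS_i/S_{n+1}$, $i\le n$, are distributed as uniform order statistics on $(0,n)$. So we may take $M_i=Q(S_i/S_{n+1})$. Let $N_k=\#\{i:M_i\ge k\}$ and $y_k=np(k)\le Cn/k$. The bound $S_i=i+O(i^{2/3})$ gives an a.s. finite $\Theta$ such that

$$|N_k-y_k|\le\Theta(1+y_k^{2/3})\qquad\text{for all $n$ and }k.\tag{2.10}$$

Fix a sample point, and let $h=\max\{j:M_j\ge j\}$. Then $h\to\infty$, $N_h\ge h$ and $N_{h+1}\le h$. By (2.10), $h/\sqrt n\to\sqrt c$. Since $Z_j=\sum_{k\le j}N_k$, (2.10) also gives

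$$\max_{j\le h}|Z_j-j-n\mu(j)|=O(n^{5/6}).\tag{2.11}$$

We claim that, uniformly in $j\le h$,

$$\frac1n\sum_{i=1}^jM_i=cY_j+\mu(n)-\mu(n/j)+o(1).\tag{2.12}$$

For fixed $j$ this is clear. Indeed, $uQ(u)\to c$ as $u\to0$, so $M_i/n\to c/S_i$, while $\mu(n)-\mu(n/j)\to c\log j$.

Now fix a large integer $\ell$, let $\ell<j\le h$, and put $\varphi(t)=\min(t,j)-\min(t,\ell)$. Then

$$\sum_{\ell<i\le j}M_i=\sum_k\varphi(N_k),\qquad\int_\ell^jq=\sum_k\varphi(y_k).$$

By (2.10), the terms with $y_k\le\ell/2$ vanish in both sums. The remaining terms have $k\le2Cn/\ell$, and $\varphi$ is $1$-Lipschitz. So the two sums differ by $O(\Theta n\ell^{-1/3})$.

Let $\Gamma(u)=\int_u^1Q=\int_0^\infty(p(y)-u)_+\,dy$. The difference

$$\Gamma(u)-\mu(1/u)=\int_1^\infty\Big(\frac{p(t/u)}u-1\Big)_+dt-\int_0^1\min\Big(\frac{p(t/u)}u,1\Big)dt$$

has a finite limit as $u\to0$, by dominated convergence. Hence, uniformly in $\ell<j\le h$,

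$$\frac1n\int_\ell^jq=\Gamma(\ell/n)-\Gamma(j/n)=\mu(n/\ell)-\mu(n/j)+o(1).$$

Since $Y_j$ converges, (2.12) follows by letting $n\to\infty$ and then $\ell\to\infty$.

In view of (2.11) and (2.12), it remains to replace the range $j\le h$ by $j\le\sqrt n$. It is enough that $d_n(j)-d_n(h)\to0$ uniformly for $j$ between $h$ and $\sqrt n$. For $c>0$, this follows from $h\sim\sqrt{cn}$ and $yp(y)\to c$.

For $c=0$, (2.10) and $N_{h+1}\le h$ give $p(y)\le2h/n$ for $y>h$, once $n$ is large. With $\varepsilon_n=\sup_{y\ge h}yp(y)\to0$, we get

$$\mu(n/h)-\mu(h)\le\int_0^1\min(2,\varepsilon_n/t)\,dt\to0.$$

This suffices, since both $j$ and $n/j$ lie in $[h,n/h]$. □

PROOF OF PART (c). Given $S_2,S_3,\dots$, the quantity $V_n-c/S_1$ is fixed and $S_1$ is uniform on $(0,S_2)$. So $V_n$ has a conditional density bounded by $S_2/c$, and

$$P(|V_n|\le\varepsilon)\le4\varepsilon/c\qquad\text{for all }n.\tag{2.13}$$

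Lemma 4 and (2.1) now give $P(A_n)=P(V_n\le0)+o(1)$. Apply the Proposition. □

PROOF OF PART (d). Suppose that $P(A_n)\to1$. By Lemma 2(ii), for each large $K$ we have $\beta_n^+(K)>\frac12$ eventually. This forces $\Delta^+_{n,K}\ge0$ on $I_n$, which is (1.2). The left side of (1.2) is nondecreasing in $K$, so the condition holds for every $K\ge1$.

Conversely, assume the condition. At $x=1$ it says that $q(1/K)\le n/K$ eventually. Hence $C<\infty$, and $q(u)=o(n)$ for every $u>0$. Fix $K$. We will show that, for large $n$,

$$\Delta^+_{n,K}(x)\ge\sqrt K\,\sigma_{n,K}(x)\qquad\text{for all }x\in I_n.\tag{2.14}$$

Given this, Lemmas 3(iii), 3(i) and 2(iv) yield, for all large $K$,

$$\liminf_nP(A_n)\ge\big(2\Phi(c_0\sqrt K)-1\big)^2-\eta_K,$$

and the right side tends to $1$ as $K\to\infty$.

To prove (2.14), we apply (1.2) at a smaller sample size, chosen so that the terms responsible for the variance become the largest ones. Fix $x\in I_n$, and choose $w\in[1/K,x]$ such that

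$$y^{3/4}q(y)\le2w^{3/4}q(w)\qquad\text{for all }y\in[1/K,x].$$

Put $v=\max(w,1)$. Then

$$Kq(1/K)\le2K^{7/4}vq(w),\qquad\int_1^vq\le8vq(w),\qquad\sigma_{n,K}(x)\le3vq(w).$$

With $K_1=2K^{7/4}+8+3\sqrt K$, it follows that

$$Kq(1/K)+\int_1^vq+\sqrt K\,\sigma_{n,K}(x)\le K_1vq(w).\tag{2.15}$$

Let $m=\lceil n/v\rceil$ and $\lambda=m/n$. Then $1/v\le\lambda\le\min(1,2/v)$ and $\lambda x\in I_m$. Every $x\in I_n$ satisfies $x/n<p(x)$, so $\sup I_n=o(n)$. Thus $m\to\infty$ uniformly in $x$.

Apply (1.2) with sample size $m$ and parameter $2K_1$, at the point $\lambda x$. After division by $\lambda$, it reads

$$\frac{2K_1}\lambda\,q\Big(\frac1{2K_1\lambda}\Big)+\int_{1/\lambda}^xq\le n\mu(\lambda x)\le n\mu(x).$$

Since $1/(2K_1\lambda)\le v/K\le w$, the left side is at least $K_1vq(w)+\int_v^xq$. Together with (2.15), this proves (2.14). □

## 3. Proofs of the corollaries

PROOF OF COROLLARY 1. We use $P(A_n)=P(V_n\le0)+o(1)$. The term $j=1$ gives $P(V_n\le0)\le P(S_1\ge c)=e^{-c}<1$. Since $V_n\ge\delta(n)+c\inf_jY_j$, we have $P(V_n\le0)\to0$ along any subsequence on which $\delta(n)\to\infty$.

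Suppose instead that $\delta(n)\le L$ along a subsequence. Choose $\ell$ so large that $c\log\ell\ge L+2$ and the event

$$F=\Big\{\sup_{j>\ell}c(Y_j-Y_\ell)\le1\Big\}$$

has probability at least $\frac12$. Conditioning on $S_1>2c\ell$ amounts to shifting every $S_i$ by $2c\ell$, which can only increase the probability of $F$. So $F\cap\{S_1>2c\ell\}$ has probability at least $e^{-2c\ell}/2$.

On this event $\sum_{i\le\ell}c/S_i\le\frac12$. For $j\le\ell$, it follows that

$$cY_j+d_n(j)\le\tfrac12-\mu(j)+o(1)<0$$

for large $n$. For $j>\ell$, we have $cY_j+d_n(j)\le\frac32-c\log\ell+L<0$. Thus $P(V_n\le0)$ is bounded away from zero along the subsequence. This proves both equivalences.

If the series converges, then $\mu(x)-c\log x$ has a finite limit as $x\to\infty$. So $d_n(j)=c\log j-\mu(j)+o(1)$, uniformly in $j\le\sqrt n$. Hence $\delta(n)$ is bounded, and

$$V_n\to\sup_{j\ge1}\Big[\sum_{i\le j}\frac c{S_i}-\mu(j)\Big]\quad\text{a.s.}$$

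By (2.13) the limit has no atom at $0$, and (1.3) follows. □

PROOF OF COROLLARY 2. Here $V_n=\delta(n)$. By Lemma 4, $P(A_n)\to1$ along any subsequence on which $\limsup\delta(n)<0$, and $P(A_n)\to0$ along any subsequence on which $\liminf\delta(n)>0$.

(i) Since $\mu(x)=o(\log x)$, for each $\theta>0$ there is a least $t\ge1$ with $\mu(t)=\frac12+\theta\log t$. We have $t\ge e^{1/(2\theta)}$, and $\mu(x)\ge\frac12+\theta\log x$ on $[1,t]$. For $n=\lfloor t\rfloor$ and $j\le\sqrt n$, therefore,

$$d_n(j)\le\tfrac12+\theta\log t-1-\theta\log n\le-\tfrac12+\theta\log2.$$

Letting $\theta\to0$ gives $\liminf\delta(n)\le-\frac12$.

(ii) Only the last assertion remains to be proved. Suppose that $kp(k)$ is nonincreasing for integers $k\ge\ell$. For real $y\in[\ell,\sqrt n]$, rounding up gives $(n/y)p(n/y)\le(y+1)p(y)$. So for $\ell<j\le\sqrt n$,

$$\mu(n/\ell)-\mu(n/j)=\int_\ell^j\frac n{y^2}\,p(n/y)\,dy\le\mu(j)-\mu(\ell)+C/\ell.$$

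Since $\mu(n)-\mu(n/\ell)\to0$, it follows that $\limsup\delta(n)\le-1+C/\ell$. This is negative if $\ell$ is taken large enough.

(iii) Set $p(1)=1$, $p(2)=\frac12$ and $b_0=2$. Given $p$ on $[1,b_{r-1}]$, put $w_r=\mu(b_{r-1})+2$. For an integer $a_r>b_{r-1}$, let $b_r=a_r^2$ and

$$p(k)=\frac{w_r}{\max(k,a_r)\log a_r},\qquad b_{r-1}<k\le b_r.$$

Choose $a_r$ so large that the following hold:

- $p(b_{r-1}+1)<p(b_{r-1})$;
- $\varepsilon_r:=w_r/\log a_r\le1/(2r)$;
- $\omega(k)\ge2w_r$ for all $k\ge a_r/w_r$.

This defines a law that gives positive mass to both $1$ and $2$. In the $r$th block we have $kp(k)\le\varepsilon_r$. Moreover, $kp(k)\log k$ is at most $2w_r$ throughout the block, and at most $1$ when $k\le a_r/w_r$. So $np(n)\to0$, and $np(n)\log n\le\omega(n)$ for large $n$.

Finally, $\mu(a_r)\le w_r-2+\varepsilon_r$ and $\mu(b_r)-\mu(a_r)\ge w_r-\varepsilon_r$. Therefore

$$\delta(b_r)\ge\mu(b_r)-2\mu(a_r)\ge2-2\varepsilon_r\ge1,$$

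and $0\in\Lambda$ by (ii). □
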